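\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSH}{PSH}\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

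\title[Optimal flatness criteria]{Optimal flatness criteria for sheaves\\ on normal compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Deng and Matsumura proved that a pseudo-effective reflexive sheaf with vanishing first Chern class on a klt compact K\"ahler space is flat on the smooth locus. We remove the klt assumption and weaken the positivity assumption. It suffices that the tautological class be pseudo-effective, with minimal multiplicities on one fibre bounded by a constant less than $1/\mathrm{rank}$, or less than $1/2$ if the sheaf is semistable. Both thresholds are optimal. Beyond them, we characterize the pseudo-effectivity of the tautological class of a semistable sheaf of degree zero by flat subsheaves of twisted symmetric powers, and we show that the twist is necessary.
\end{abstract}

\maketitle

\section{Introduction}

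On a compact K\"ahler manifold, a nef vector bundle with $c_1=0$ is an iterated extension of Hermitian flat bundles \cite{DPS94}, and it carries a flat connection \cite{Sim92}. Applications to classification require versions of this fact for singular spaces and singular metrics. Cao, Deng and Matsumura \cite[Theorem 1.1]{CDM26} obtained one for a pseudo-effective reflexive sheaf $\cE$ with $c_1(\cE)=0$ on a potentially klt compact K\"ahler space $X$. They showed that $\cE$ is flat on $X_{\reg}$, and that it becomes a numerically flat vector bundle on a finite quasi-\'etale cover.

Their positivity hypothesis has two parts. The first is that the tautological class of $\cE$ is pseudo-effective. This is the condition studied by H\"oring and Peternell \cite{HP19}, and we call it \emph{weak pseudo-effectivity}. The second is that the non-nef locus of this class does not dominate $X$. We measure the failure of the second part by the supremum $\nu(\cE)$ of the minimal multiplicities of the tautological class on a very general fibre (Definition~\ref{def-nu}). Pseudo-effective sheaves are exactly the weakly pseudo-effective ones with $\nu(\cE)=0$.

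Our main result allows arbitrary normal singularities, and it finds the range of $\nu(\cE)$ in which flatness is forced. Degrees and slopes are taken with respect to a fixed K\"ahler form.

\begin{thm}\label{thm-main}
Let $X$ be a normal compact K\"ahler space, and let $\cE$ be a weakly pseudo-effective reflexive sheaf of rank $r$ and degree zero. Assume that
\begin{itemize}
\item[(a)] $\nu(\cE)<1/r$, or
\item[(b)] $\cE$ is semistable and $\nu(\cE)<1/2$.
\end{itemize}
Then $\cE$ is pseudo-effective, $c_1(\cE)=0$, and the following hold.
\begin{itemize}
\item[(i)] There are a finite quasi-\'etale Galois cover $\gamma\colon X'\to X$, a resolution $Y'\to X'$, and a numerically flat vector bundle on $Y'$ which agrees with $\gamma^{[*]}\cE$ away from a subset of codimension at least two in $X'$.
\item[(ii)] The sheaf $\cE|_{X_{\reg}}$ is locally free. It has a flat holomorphic connection whose monodromy is an iterated extension of unitary representations.
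\item[(iii)] If $X$ is potentially klt, then $\gamma$ can be chosen so that $\gamma^{[*]}\cE$ itself is locally free and numerically flat.
\end{itemize}
\end{thm}

For every $r\ge2$, the conclusion fails if either strict inequality is relaxed to a weak one. Assertion (iii) fails for log canonical singularities. Section~\ref{sec-ex} gives the examples.

When $\nu(\cE)=0$, the smooth K\"ahler case is due to Wu \cite{Wu22}, and the potentially klt case is the theorem of \cite{CDM26}. On normal projective varieties, Langer \cite{Lan26} showed that weakly flat bundles on the smooth locus are filtered by unitary flat bundles. He left open whether they carry a compatible flat connection; assertion (ii) shows that they do.

If $\nu(\cE)\ge1/2$, the sheaf need not be flat. Nevertheless, flat sheaves still determine the minimal multiplicities. Below, $\mult_y$ is the vanishing order at $y\in\PP(\cE_x)$ of a system of vector-valued forms on this fibre.

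\begin{thm}\label{thm-mult}
Let $\cE$ be a weakly pseudo-effective semistable reflexive sheaf of degree zero on a normal compact K\"ahler space $X$. There is a semistable reflexive sheaf $\cA$ of degree zero with the following properties. For every $m\ge1$, the largest pseudo-effective subsheaf $\cN_m\subset\Sym^{[m]}\cE\,[\otimes]\,\cA$ is nonzero, has degree zero, and is flat on $X_{\reg}$. For almost every $x\in X$ and every $y\in\PP(\cE_x)$, the minimal multiplicity of the tautological class at $y$ is
\[
\nu(\cE,y)=\lim_{m\to\infty}\frac{\mult_y\cN_m}{m}=\sup_{m\ge1}\frac{\mult_y\cN_m}{m}.
\]
\end{thm}

This leads to a necessary and sufficient condition for weak pseudo-effectivity.

\begin{thm}\label{thm-weak}
Let $\cE$ be a reflexive sheaf with $\mu_{\max}(\cE)\le0$ on a normal compact K\"ahler space $X$. Then $\cE$ is weakly pseudo-effective if and only if there are a finite quasi-\'etale cover $\gamma\colon X'\to X$ and a reflexive sheaf $\cL$ of rank one and degree zero on $X'$ such that, for infinitely many $m$,
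\[
\Sym^{[m]}(\gamma^{[*]}\cE)\,[\otimes]\,\cL
\]
has a nonzero subsheaf that is Hermitian flat on $X'_{\reg}$.

The twist $\cL$ cannot be omitted, even for semistable vector bundles with trivial determinant on $\PP^1\times\PP^1$.
\end{thm}

On a simply connected projective manifold of Picard number one, $\gamma$ and $\cL$ are trivial. There the theorem says that such a sheaf is weakly pseudo-effective exactly when some $\Sym^{[m]}\cE$ with $m\ge1$ has a nonzero section. Earlier criteria under weak pseudo-effectivity concern projective varieties. They assume small rank (Nakayama \cite{Nak99}, Druel \cite{Dru18}), or klt singularities and stable symmetric powers (H\"oring--Peternell \cite{HP19}, Gachet \cite{Gac20}).

\smallskip
Let us outline the proofs. To a sheaf $\cF$ we attach the least twist $\tau(\cF)$ by the K\"ahler class that makes it pseudo-effective. Multiplier ideals give subsheaves $\cF_m\subset\Sym^{[m]}\cE$ with $\tau(\cF_m)$ bounded. If $\cE$ is semistable of degree zero, they have degree zero. Here we follow \cite{CCP19,CDM26} in combining Hermitian--Einstein metrics with the curvature of direct images.

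The $\cF_m$ are then representations of a Tannakian group $G$, a possibly non-reductive version of the holonomy group of \cite{BK08}. The pseudo-effective representations are those that are trivial on a connected normal subgroup $N$. The central step is Theorem~\ref{thm-finite}: the matrix coefficients of all representations with $\tau\le C$ span a finite-dimensional space of functions on $N$. If $N\ne1$, this forces the forms in $\cF_m$ to have a common zero of multiplicity at least $m/2-O(1)$, which explains the threshold $1/2$.

To remove the klt assumption, we first kill the monodromy of the stable factors around the exceptional divisor of a resolution. We then extend the extension classes across this divisor by an $L^2$ argument. The flatness of the stable factors is taken from \cite[Theorem 1.2]{CDM26}.

\section{Tools and preparations}

\subsection{Notation and conventions}
Throughout, $(X,\omega)$ is a connected normal compact K\"ahler space of dimension $n\ge1$, with $\int_X\omega^n=1$. An open subset of $X_{\reg}$ is \emph{big} if its complement in $X$ is analytic of codimension at least two. Sheaves on $X$ are reflexive. Tensor operations, pullbacks, images and quotients are followed by the double dual, and we drop the brackets. A morphism of such sheaves is called \emph{surjective} if it is generically so.

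We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and normalize curvature accordingly. A quasi-psh function $u$ is \emph{$\theta$-psh} if $dd^cu\ge-\theta$. We write $\omega$ also for its pullbacks. A $t\omega$-psh function on a big open set extends to $X$ by \cite{GR56}, so it is bounded above. For the theorems of Siu, Skoda and Nadel, and for other standard facts on multiplier ideals, see \cite{Dem12}.

A \emph{resolution} $\pi\colon Y\to X$ is a composition of blow-ups, with $Y$ smooth, which is an isomorphism over a big open set $X^\circ$ and has simple normal crossing exceptional divisor $D=Y\setminus X^\circ=\sum D_i$. There are $a_i>0$ and metrics on the bundles $\cO(D_i)$ such that, with $s_i$ the canonical sections,
\begin{equation}\label{eq-psi}
\omega_Y:=\omega+dd^c\psi-\sum a_i[D_i]\ \text{ is a K\"ahler form},\qquad \psi:=\sum a_i\log|s_i|^2 .
\end{equation}
A resolution is \emph{adapted} to a filtration of $\cE$ by saturated subsheaves if $E=\pi^*\cE/\mathrm{torsion}$ is locally free and the filtration extends to one of $E$ by subbundles. Principalizing Fitting ideals gives adapted resolutions, which can be taken equivariant under a finite group preserving the data. We write $c_1(\cE)=0$ if $c_1(E)$ is a linear combination of the $[D_i]$.

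\begin{lemma}\label{lem-growth}
Let $F$ be a vector bundle on $Y$ with a smooth metric of Griffiths curvature $\ge-c\,\omega_Y$, where $c\ge0$. Let $\varphi$ be a $t\omega$-psh function on the total space of $F|_{X^\circ}$ with $\varphi(\lambda\xi)=\varphi(\xi)+\log|\lambda|^2$. Then
\[
\varphi(\xi)\le\log|\xi|^2-c\,\psi+O(1).
\]
\end{lemma}

\begin{proof}
The function $u(x)=\max\{\varphi(\xi):\xi\in F_x,\ |\xi|=1\}$ is upper semicontinuous. Extend a maximizing vector at $x$ to a holomorphic section $\xi$ with $\nabla\xi(x)=0$. For any $c'>c$, the function $\varphi(\xi)-\log|\xi|^2$ is $(t\omega+c'\omega_Y)$-psh near $x$, and it touches $u$ from below at $x$. By the mean value inequality, $u$ is $(t\omega+c\,\omega_Y)$-psh. Thus $u+c\psi$ is $(t+c)\omega$-psh on $X^\circ$, hence bounded above.
\end{proof}

If $F$ is an iterated extension of Hermitian flat bundles, rescaling the graded pieces makes $c$ arbitrarily small. The same holds for $F^*$. Applying the lemma to $\log|\langle s,\cdot\rangle|^2$, we see that every holomorphic section $s$ of such a bundle over $X^\circ$ extends to $Y$.

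\subsection{Singular metrics and minimal multiplicities}
Let $X_0$ be the part of $X_{\reg}$ where $\cE$ is locally free, and let $P_x=\PP(\cE_x)$ be the space of lines in the fibre $\cE^*_x$. Denote by $\PSH_\e(\cE)$ the set of $\e\omega$-psh functions $\varphi\not\equiv-\infty$ on $\cE^*|_{X_0}$ with $\varphi(\lambda\xi)=\varphi(\xi)+\log|\lambda|^2$. These are the singular metrics on $\cO(1)$ with curvature $\ge-\e\omega$. Shrinking $X_0$ to another big open set does not change $\PSH_\e(\cE)$.

\begin{defn}\label{def-nu}
The sheaf $\cE\ne0$ is \emph{weakly pseudo-effective} if $\PSH_\e(\cE)\neq\emptyset$ for all $\e>0$. In that case, following \cite{Bou04}, we set
\[
\nu(\cE,y)=\sup_{\e>0}\ \inf_{\varphi\in\PSH_\e(\cE)}\nu(\varphi,y),\qquad
\nu(\cE)=\inf_{x\in X_0}\ \sup_{y\in P_x}\nu(\cE,y).
\]
Here $\nu(\varphi,y)$ is the Lelong number, normalized so that $\log|z|^2$ has Lelong number $1$.
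\end{defn}

Replace $E$ by $E(aD)$ with $a\gg0$. By Lemma~\ref{lem-growth}, every element of $\PSH_\e(\cE)$ then extends to a metric on $\cO_{\PP(E)}(1)$; compare \cite[Theorem 4.5]{CDM26}. The upper envelope of those below a fixed smooth weight is an element $\varphi_\e\in\PSH_\e(\cE)$ with minimal singularities. It decreases as $\e\downarrow0$, and $\nu(\varphi_\e,y)\uparrow\nu(\cE,y)$. By Siu's theorem, the infimum defining $\nu(\cE)$ is attained outside a countable union of proper analytic subsets.

A \emph{singular Hermitian metric on $\cF$ with curvature $\ge-t\omega$} is given by a family $q$ of semipositive Hermitian forms on $\cF^*$ over a big open set, positive definite almost everywhere, such that $\log q$ is $t\omega$-psh. Let $t(\cF)$ be the infimum of the $t\ge0$ for which such a metric exists. It is finite, because by \eqref{eq-psi} the factor $e^{C\psi}$ turns a lower bound $-C\omega_Y$ into $-C\omega$. The sheaf $\cF$ is \emph{pseudo-effective} if $t(\Sym^m\cF)$ is bounded in $m$. Equivalently, \cite[Definition 2.2]{CDM26} holds for some K\"ahler form.

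Locally, such a metric is an increasing limit of smooth metrics with the same Griffiths lower bound \cite{Rau15}. Hence $t$ is subadditive under tensor products. It does not increase on passing to a quotient, and $t(\cF\oplus\cG)=\max\{t(\cF),t(\cG)\}$. The same three properties hold for
\[
\tau(\cF):=\lim_{m\to\infty}t(\cF^{\otimes m})/m\ \le\ t(\cF).
\]

A morphism $\cG\to\Sym^a\cF$ is \emph{base point free} if the induced map $\cG\otimes\Sym^b\cF\to\Sym^{a+b}\cF$ is surjective for large $b$. By the Nullstellensatz, this means that its image has no base point on the general fibre of $\PP(\cF)$.

\begin{lemma}\label{lem-tau}
\begin{itemize}
\item[(1)] We have $\tau(\cF)=\lim t(\Sym^m\cF)/m$.
\item[(2)] If $\cG\to\Sym^a\cF$ is base point free, then $a\,\tau(\cF)\le\tau(\cG)$.
\item[(3)] Let $0\ne\cG\subset\Sym^m\cE$ with $\tau(\cG)<m\e$. Then there is $\varphi\in\PSH_\e(\cE)$ with $\nu(\varphi,y)\le\frac1m\mult_y\cG$ for almost every $x$ and every $y\in P_x$.
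\end{itemize}
\end{lemma}

\begin{proof}
(1) The limit exists by subadditivity, and $\Sym^m\cF$ is a quotient of $\cF^{\otimes m}$. Conversely, $\cF^{\otimes m}$ is a direct sum of Schur powers. Each is a quotient of a product of at most $\rk\cF$ symmetric powers of total degree $m$.

(2) For a fixed large $b$, the map $\cG^{\otimes j}\otimes\Sym^b\cF\to\Sym^{aj+b}\cF$ is surjective for all $j$. Apply (1).

(3) Choose $k$ and a metric $q$ for $\cG^{\otimes k}$ with curvature $\ge-km\e\omega$. Put $\varphi(\xi)=\frac1{km}\log q\big((\xi^m|_{\cG})^{\otimes k}\big)$. Its restriction to almost every fibre has Lelong numbers $\frac1m\mult_y\cG$, and restriction does not decrease Lelong numbers.
\end{proof}

\subsection{Stability}
Fix a resolution $Y$. A rank one sheaf $\cL$ has a class $c_1(\cL)$ in $H^{1,1}(Y,\R)/\sum\R[D_i]$. These classes form a discrete subgroup, since the $[D_i]$ are integral. Fix a norm on this space.

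\begin{lemma}\label{lem-line}
There is $C>0$ such that every rank one sheaf satisfies
\[
\deg\cL\ge-\tau(\cL),\qquad C^{-1}\tau(\cL)\le\|c_1(\cL)\|\le C\big(\tau(\cL)+|\deg\cL|\big).
\]
\end{lemma}

\begin{proof}
In rank one, $\tau=t$. Modulo the $[D_i]$, the class $c_1(\cL)$ contains a smooth form $\ge-C\|c_1(\cL)\|\omega_Y$. This bounds $\tau(\cL)$.

Let $t>\tau(\cL)$. By Lemma~\ref{lem-growth}, the class $c_1(\cL)+t[\omega]$ contains a closed positive current $T$, modulo the $[D_i]$. After subtracting its divisorial part along $D$, we may assume that $T$ has no mass on $D$. Let $\psi_j$ be a regularized maximum of $\psi$ and $-j$. The smooth forms $\omega+dd^c\psi_j$ are semipositive, and they equal $\omega_Y$ on sets exhausting $X^\circ$. Therefore
\[
0\le\int_YT\wedge\omega_Y^{n-1}\le\int_YT\wedge\omega^{n-1}=\deg\cL+t .
\]
The mass of $T$ bounds its class, and the lemma follows.
\end{proof}

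We record three consequences. First, $\mu(\cF)\ge-\tau(\cF)$ for every $\cF$. Second, there is $c_0$ with $\tau(\cL^*)\le c_0\tau(\cL)$ whenever $\deg\cL=0$. Third, the subsheaves $\cG$ of a fixed $\cF$ have only finitely many degrees in any bounded interval, because $\tau(\det\cG^*)\le\rk\cF\cdot\tau(\cF^*)$.

\begin{lemma}\label{lem-HE}
Let $\cE$ be semistable of slope $\mu$, let $Y$ be adapted to a Jordan--H\"older filtration, and put $\omega_s=\omega+s\omega_Y$. There are smooth metrics $g_s$ on $E$ whose mean curvature $\Theta(g_s)\wedge\omega_s^{n-1}/\omega_s^n$ tends uniformly to $\mu\cdot\mathrm{id}$ as $s\downarrow0$. The same holds for $E(aD)$.
\end{lemma}

\begin{proof}
Let $Q$ be a graded piece of $E$. By the third consequence above, there is $\delta>0$ such that every nonzero subsheaf $S\subset Q$ of smaller rank has $\omega$-slope at most $\mu-\delta$. The class $c_1(S)$ contains a current $\le C\omega_Y$, with $C$ independent of $S$. So the $\omega_s$-slope of $S$ is at most $\mu-\delta+C's$, and $Q$ is $\omega_s$-stable for small $s$. Take Hermitian--Einstein metrics on the graded pieces \cite{UY86}. Split the filtration smoothly, and rescale these metrics so that the second fundamental forms contribute at most $s$ to the mean curvature.
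\end{proof}

By the Chern--Weil formula, the lemma gives the well-known fact that tensor products of semistable sheaves are semistable. In particular, $\mu_{\max}$ is subadditive under tensor products. We also need the following result.

\begin{thm}[{\cite[Theorem 1.2]{CDM26}}]\label{thm-CDM}
A stable pseudo-effective reflexive sheaf with $c_1=0$ on a normal compact K\"ahler space is a Hermitian flat vector bundle on the smooth locus.
\end{thm}

\subsection{The holonomy group}\label{subsec-hol}
Semistable sheaves of degree zero form a rigid abelian tensor category with $\mathrm{End}(\cO_X)=\C$. Its subobjects are the saturated subsheaves of degree zero. Indeed, the image of a morphism and its saturation both have degree zero, so they agree in codimension one. The stalk at a point, tensored with the field of meromorphic germs, is a fibre functor.

Fix an object $\cE$, and consider the subquotients of finite direct sums of the sheaves $\cE^{\otimes a}\otimes\cE^{*\otimes b}$. A Tannakian category over $\C$ with a tensor generator is neutral \cite[Corollaire 6.20]{Del90}. So this category is equivalent to the category of representations of a linear algebraic group $G\subset\mathrm{GL}(V)$, where $V$ corresponds to $\cE$. We write $\tau(W)$ for the invariant of the sheaf attached to a representation $W$. Lemma~\ref{lem-tau}(2) takes the following form:
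\begin{equation}\label{eq-poly}
\parbox{0.8\textwidth}{if $f\colon W\to W'$ is an equivariant homogeneous polynomial map of degree $a$ with $f^{-1}(0)=\{0\}$, then $a\,\tau(W^*)\le\tau(W'^*)$.}
\end{equation}

The algebra of functions on $G/G^0$ corresponds to a sheaf of algebras whose trace form is nondegenerate on a big open set. Its spectrum is a connected finite quasi-\'etale cover $\gamma_0\colon X'\to X$, and the class of $\gamma_0^*\omega$ is K\"ahler \cite{Var89}. Induction identifies representations of $G^0$ with modules over this algebra in the category of representations of $G$. Hence representations $W'$ of $G^0$ define sheaves of degree zero on $X'$, compatibly with tensor operations. Restriction corresponds to $\gamma_0^*$, and induction to $\gamma_{0*}$. If $W'$ is irreducible, its sheaf is stable: the direct image of a subsheaf has degree $\le0$, and in the case of equality it is a submodule of $\Ind W'$.

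\section{Technical results}

\subsection{Direct images}

\begin{prop}\label{prop-direct}
Let $\cE$ be weakly pseudo-effective of rank $r$.
\begin{itemize}
\item[(1)] If $m\ge0$ and $(m+r)\nu(\cE)<1$, then $t(\Sym^m\cE\otimes\det\cE)=0$.
\item[(2)] There are a constant $C$ and nonzero saturated subsheaves $\cF_m\subset\Sym^m\cE$, for $m\ge1$, such that $t(\cF_m)\le C$ and
\[
\mult_y\cF_m\le m\,\nu(\cE,y)\quad\text{for almost every $x$ and every $y\in P_x$}.
\]
\item[(3)] If $\cE$ is semistable of degree zero, then $\deg\cF_m=0$.
\end{itemize}
\end{prop}

\begin{proof}
We work on $p\colon\PP(E)\to Y$, with $E$ twisted so that the $\varphi_\e$ extend. We let $\e$ run through the numbers $1/j$.

\smallskip\noindent\emph{Step 1. The $L^2$ metrics.}
We have $p_*(K_{\PP(E)/Y}\otimes\cO(m+r))=\Sym^mE\otimes\det E$. So a weight $\phi$ on $\cO(m+r)$ defines an $L^2$ norm on this bundle. If $\phi$ is smooth and strictly psh on the fibres, then \cite[Theorem 1.2]{Ber11} gives
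\begin{equation}\label{eq-bern}
\langle\Theta(v,\bar v)u,u\rangle\ge\int_{P_x}\kappa_\phi(v)\,|u|^2e^{-\phi},\qquad v\in T_{Y,x}.
\end{equation}
Here $\kappa_\phi(v)$ is the minimum of the Levi form of $\phi$ over all lifts of $v$.

Over a small ball in $Y$, convolution by translations and by $\mathrm{GL}_r$ writes $\varphi_\e$ as a decreasing limit of smooth $\e\omega$-psh weights. The corresponding $L^2$ norms increase, and their duals decrease to a semipositive form $q$. The kernel of $q$ is the annihilator of the space of sections of finite norm.

For (1), take $\phi=(m+r)\varphi_\e$. By Skoda's and Fubini's theorems, all sections have finite norm on almost every fibre. By \cite{Ber09} and the approximation, $\log q$ is $(m+r)\e\omega$-psh. This proves (1).

\smallskip\noindent\emph{Step 2. The subsheaves.}
The sheaves $p_*(\cO(m)\otimes\cI(m\varphi_\e))\subset\Sym^mE$ decrease as $\e\downarrow0$. So their saturation $F_m$ is independent of $\e$ for small $\e$, and we take such an $\e\le1/m$. Let $\cF_m$ be the corresponding sheaf on $X$.

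For almost every $x$, the ideal $\cI=\cI(m\varphi_\e)$ restricts to $\cI_x=\cI(m\varphi_\e|_{P_x})$, by the theorems of Ohsawa--Takegoshi and Fubini. By generic base change, the fibre of $F_m$ is $H^0(P_x,\cO(m)\otimes\cI_x)$. Nadel vanishing gives $H^i(P_x,\cO(m-i)\otimes\cI_x)=0$ for $1\le i\le r-1$. By Castelnuovo--Mumford regularity, $\cO(m)\otimes\cI_x$ is globally generated. Hence $F_m\ne0$ and $\mult_y\cF_m=\mathrm{ord}_y\,\cI_x$.

For almost every $x$, this order equals $\mathrm{ord}_y\,\cI$ at all $y\in P_x$. To see this, stratify the analytic set where the order along the fibres is at least $j$. By Sard's theorem, each of its points over almost every $x$ lies on a local section of $p$ contained in it. The ideal $\cI$ vanishes to order at least $j$ along that section. Finally, $\mathrm{ord}_y\,\cI\le m\nu(\varphi_\e,y)$ by Demailly's approximation theorem \cite{Dem92}. This gives the bound on multiplicities.

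Let $g$ be a smooth metric on $E$, and take $\phi=m\varphi_\e+r\log|\xi|_g^2$. For the smooth approximations of $\phi$ we have
\begin{equation}\label{eq-kappa}
\kappa_\phi\ge-m\e\,\omega-r\,\langle\Theta_{E^*,g}\,\xi,\xi\rangle/|\xi|^2\qquad\text{at }[\xi].
\end{equation}
By \eqref{eq-bern}, $\log q$ is $C\omega_Y$-psh, with $C$ independent of $m$. The form $q$ vanishes on each local section of the annihilator of $F_m\otimes\det E$, since it does so almost everywhere. So it defines a singular Hermitian metric on $F_m\otimes\det E$. This proves (2).

\smallskip\noindent\emph{Step 3. The degree.}
Suppose that $\cE$ is semistable of degree zero, and take $g=g_s$ from Lemma~\ref{lem-HE}. The choice of $g$ does not affect $F_m$. By \eqref{eq-bern} and \eqref{eq-kappa}, the approximating $L^2$ metrics have $\omega_s$-mean curvature at least $-\eta$, where $\eta=m\e+o(1)$ as $s\to0$.

Put $k=\rk F_m$. For local sections $\xi_1,\dots,\xi_k$ of $(\Sym^mE\otimes\det E)^*$ inducing a frame of $(F_m\otimes\det E)^*$, we obtain
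\[
dd^c\log\det\big(q(\xi_i,\xi_j)\big)\wedge\omega_s^{n-1}\ge-k\eta\,\omega_s^n,
\]
first for the approximations and then in the decreasing limit. These quasi-psh functions are the weights of a metric on $\det(F_m\otimes\det E)$ outside a set of codimension two. The metric extends across this set, and its curvature has no mass there. Integrate, let $s\to0$, and then let $\e\to0$. We get $\deg\cF_m\ge0$. Equality holds because $\Sym^m\cE$ is semistable.
\end{proof}

By Lemma~\ref{lem-tau}(1), a pseudo-effective sheaf has $\tau=0$. By Lemma~\ref{lem-tau}(3), it is then weakly pseudo-effective with $\nu=0$. Conversely, $\nu(\cE)=0$ gives $t(\Sym^m\cE)\le t(\det\cE^*)$ by (1) above. Thus
\begin{equation}\label{eq-equiv}
\cE\text{ is pseudo-effective}\iff\tau(\cE)=0\iff\nu(\cE)=0 .
\end{equation}

\subsection{Growth of representations}
Let $G$ be as in Subsection~\ref{subsec-hol}. For a representation $W\ne0$ and $g\in G(\C((z)))$, let $\ell_W(g)\in\mathbb Z$ be the largest value of $-\mathrm{ord}_z$ on the entries of $\rho_W(g)$. Then $\ell_{W\otimes W'}=\ell_W+\ell_{W'}$, and $\ell_S\le\ell_W$ if $S$ is a subquotient of $W$.

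The point of the next result is that its constant does not depend on the dimensions of the representations. The use of determinants is inspired by Zhang's inequality for successive minima \cite{Zha95}.

\begin{prop}\label{prop-compare}
There is $c\ge1$, depending only on $X$ and $G$, with the following property. If $a$ is a positive integer and $a\,\ell_S\le\ell_W$ on $G(\C((z)))$, then
\[
a\cdot\max\{\tau(S),\tau(S^*)\}\le c\,\tau(W).
\]
\end{prop}

\begin{proof}
Let $S_1,W_1\subset\C[G]$ be the spans of the matrix coefficients of $S$ and $W$, with $G$ acting by right translation. Then $W_1$ is a quotient of a sum of copies of $W$, and $S$ embeds in a sum of copies of $S_1$. So $\tau(W_1)\le\tau(W)$ and $\tau(S^*)\le\tau(S_1^*)$.

Put $R_j=(W_1+S_1^a)^j\subset\C[G]$. Then $\bigoplus R_j$ is the homogeneous coordinate ring of the closure of the image of $G$ in $\PP(R_1)$. Every point of this closure is the limit of an arc in $G(\C((z)))$. By hypothesis, the largest pole order of $R_1$ along such an arc is attained on $W_1$. Hence $W_1$ has no base point on the closure, and $R_{j+1}=W_1R_j$ for large $j$. It follows that
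\[
\tau(R_j)\le j\,\tau(W)+O(1).
\]

Let $k=k_j$ be the dimension of the restriction of $R_j$ to a component of $G$. It is the same for all components. For $0\ne f\in S_1$, multiplication by $f^{aj}$ is a map $R_j\to R_{2j}$ of rank at least $k$. Its $k$-th exterior power defines an equivariant polynomial map
\[
S_1\longrightarrow\mathrm{Hom}(\Lambda^kR_j,\Lambda^kR_{2j})
\]
of degree $ajk$ which vanishes only at $0$. Put $d=\dim R_{2j}$. Then $(\Lambda^kR_{2j})^*\cong\Lambda^{d-k}R_{2j}\otimes\det R_{2j}^*$. By \eqref{eq-poly} and Lemma~\ref{lem-line},
\[
ajk\,\tau(S_1^*)\le k\,\tau(R_j)+(1+c_0)\,d\,\tau(R_{2j}).
\]
We have $d\le[G:G^0]\,k_{2j}$. Also $\lim k_{2j}/k_j\le2^{\dim G}$, since $k_j$ is the Hilbert function of a variety of dimension at most $\dim G$. Divide by $jk$ and let $j\to\infty$. We get $a\,\tau(S^*)\le c_1\tau(W)$, where $c_1=1+(1+c_0)[G:G^0]\,2^{\dim G+1}$.

Applied to the pair $(S^*,S^*)$ with $a=1$, this inequality gives $\tau(S)\le c_1\tau(S^*)$. So we may take $c=c_1^2$.
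\end{proof}

The representations with $\tau=0$ are therefore closed under sums, tensor products, duals and subquotients. So there is a closed normal subgroup $N\subset G$ such that
\[
\tau(W)=0\iff N\text{ acts trivially on }W .
\]
The group $N$ is connected. Indeed, the matrix coefficients of a representation $S$ of $G/N^0$ are integral over $\C[G/N]$. Hence $\ell_S\le\ell_W$ for some representation $W$ of $G/N$, and $\tau(S)=0$.

\subsection{A finiteness theorem}
Call a connected closed subgroup $K\subset G$ \emph{$C$-bounded} if the matrix coefficients of all representations with $\tau\le C$ restrict to a finite-dimensional subspace of $\C[K]$. Call it \emph{bounded} if this holds for every $C$. For a torus, $C$-boundedness means that only finitely many weights occur. For $\exp(\C\alpha)$ with $\alpha$ nilpotent, it means that a fixed power of $\alpha$ kills all these representations.

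Conjugates and connected subgroups of $C$-bounded groups are $C$-bounded. So is the subgroup generated by any family of them, since it is a product of finitely many members of the family.

\begin{thm}\label{thm-finite}
The group $N$ is bounded. Moreover, for each $C$ there is a representation $A$ of $G$ such that the contraction $(W\otimes A)^N\otimes A^*\to W$ is surjective whenever $\tau(W)\le C$.
\end{thm}

\begin{proof}
Let $U$ be the unipotent radical of $G$, with Lie algebra $\mathfrak u$, and write $\gr W$ for the semisimplification of $W$. Any quotient of $G$ is again the group of a semistable sheaf, and the image of $N$ plays the role of $N$ for it.

\smallskip\noindent\emph{Step 1. If $G$ is reductive, then $N$ is bounded.}
Let $\tau(W)\le C$. Let $\mathfrak h$ be a minimal nonzero $G$-stable ideal in the Lie algebra of $[N,N]$. Since $N$ acts nontrivially on $\mathfrak h$, we have $\tau(\mathfrak h^*)>0$. Choose $j$ with $j\,\tau(\mathfrak h^*)>(1+c)C$. As $\tau(W\otimes W^*)\le(1+c)C$, it follows from \eqref{eq-poly} that the closed $G$-stable cone $\{\alpha\in\mathfrak h:\rho_W(\alpha)^j=0\}$ is nonzero. By Borel's fixed point theorem, it contains a highest root vector of one simple factor of $\mathfrak h$, and hence of every factor. The corresponding root subgroups are thus $C$-bounded. As $\mathfrak h$ varies, their conjugates generate $[N,N]$.

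The connected centre $Z$ of $N$ is a torus, central in $G^0$. A character $\theta$ of $G^0$ defines a rank one sheaf of degree zero on the cover $\gamma_0\colon X'\to X$, and so a class $c_1(\theta)$. If this class is zero, the sheaf has $t=0$, and so does its direct image. Then $\theta$ is trivial on $N$. Hence $\theta\mapsto\theta|_Z$ factors through the discrete group of the classes $c_1(\theta)$. By Lemma~\ref{lem-line},
\[
\|\theta|_Z\|\le C'\|c_1(\theta)\|\le C''\tau(\theta).
\]
Take $\theta=\det W'$, where $W'$ is an irreducible $G^0$-summand of $W$. Then $Z$ acts on $W'$ by a character $\chi$, and $\|\theta|_Z\|=\|\chi\|\dim W'$. Since $\tau(\theta)\le C\dim W'$, we get $\|\chi\|\le C''C$. So $Z$ is bounded, and so is $N$.

\smallskip
Now let $G$ be arbitrary, and let $T$ be the subgroup generated by the tori of $N$. It is normal in $G$, and $N\subset TU$. A torus has the same weights on $W$ and on $\gr W$, and $\tau(\gr W)\le c\,\tau(W)$. By Step 1 for $G/U$, the group $T$ is bounded. Let $M$ be the largest bounded subgroup of $U$, with Lie algebra $\mathfrak m$. It is normal in $G$. It suffices to show that $N\subset TM$.

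\smallskip\noindent\emph{Step 2. In $G/M$, the group $U/M$ has no nontrivial bounded subgroup.}
Suppose that $\alpha\in\mathfrak u$ generates a bounded subgroup of $G/M$, and let $\tau(W)\le C$. Since $M$ is unipotent and bounded, $\mathfrak m^lW=0$ for some $l=l(C)$. The quotients $\mathfrak m^iW/\mathfrak m^{i+1}W$ are representations of $G/M$ with $\tau\le cC$. They are killed by $\alpha^j$ for some $j=j(C)$. Thus $\alpha^{jl}W=0$, and so $\alpha\in\mathfrak m$.

We may therefore assume that $M=1$. The largest $C$-bounded subgroup of $U$ decreases with $C$, so it is trivial for some $C$, which we fix. For each $j$, the cones $\{\alpha\in\mathfrak u:\rho_W(\alpha)^j=0\}$ with $\tau(W)\le C$ then have intersection $\{0\}$. Finitely many of them already have this intersection. Taking a direct sum, we find $W_j\neq0$ with
\begin{equation}\label{eq-Wj}
\tau(W_j)\le C,\qquad \rho_{W_j}(\alpha)^j\ne0\quad\text{for all }0\neq\alpha\in\mathfrak u .
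\end{equation}

\smallskip\noindent\emph{Step 3. Every representation $S$ of $G/T$ has $\tau(S)=0$.}
We use a pole order computation in the spirit of \cite[\S11]{Kat70}. Let $u\in U(\C((z)))$ and $\partial=z\,d/dz$. Let $e\ge0$ be the pole order of $\alpha=u^{-1}\partial u\in\mathfrak u((z))$. The operator $\partial$ preserves positive pole orders and creates no poles. Choose a basis of $S$ in which $U$ is unitriangular. The equation $\partial u=u\alpha$ and induction on the distance from the diagonal give
\[
\ell_S(u)\le e\dim S .
\]
Put $H_j=W_j\otimes W_j^*$. If $e>0$ and $\alpha=z^{-e}\alpha_0+\cdots$, then $\rho_{W_j}(u)^{-1}\partial^j\rho_{W_j}(u)$ has leading term $z^{-je}\rho_{W_j}(\alpha_0)^j$, which is nonzero by \eqref{eq-Wj}. Therefore
\[
je\le\ell_{W_j}(u^{-1})+\ell_{W_j}(u)=\ell_{H_j}(u).
\]
This inequality also holds if $e=0$.

Choose a Levi decomposition $G=U\rtimes L$, and write $g\in G(\C((z)))$ as $g=ul$. For any $W$, we have $\ell_W(l)=\ell_{\gr W}(g)\le\ell_W(g)$. As $H_j$ is self-dual, this gives $\ell_{H_j}(u)\le\ell_{H_j}(g)+\ell_{H_j}(l^{-1})\le2\ell_{H_j}(g)$. Combining these estimates,
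\[
j\,\ell_S(g)\le j\,\ell_S(u)+j\,\ell_S(l)\le2\dim S\cdot\ell_{H_j}(g)+j\,\ell_{\gr S}(g).
\]
The representation $\gr S$ is trivial on $TU\supset N$, so $\tau(\gr S)=0$. Apply Proposition~\ref{prop-compare} with $W=H_j^{\otimes2\dim S}\otimes(\gr S)^{\otimes j}$. We obtain $j\,\tau(S)\le2c(1+c)C\dim S$ for every $j$. Hence $\tau(S)=0$. This proves $N\subset TM$, so $N$ is bounded.

\smallskip\noindent\emph{Step 4. The representation $A$.}
If $\tau(W)\le C$, then $\tau(W^*)\le cC$. So $W^*|_N$ embeds in a sum of copies of a fixed finite-dimensional $N$-submodule of $\C[N]$. Every finite-dimensional representation of a normal closed subgroup embeds in the restriction of a representation of the whole group \cite{BHM63}. Let $A$ be such a representation for this submodule. Then $W$ is generated by the images of the $N$-maps $A^*\to W$, as claimed.
\end{proof}

\subsection{Extension across the exceptional divisor}
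The next lemma is a form of Kashiwara's quasi-unipotence theorem \cite{Kas81}. We include a proof.

\begin{lemma}\label{lem-monodromy}
Let $Y\to X$ be a resolution. The monodromy of a unitary local system on $X^\circ$ around each $D_i$ has finite order.
\end{lemma}

\begin{proof}
Let $f\colon\mathrm U(1)\to\R$ be any homomorphism of abstract groups. Let $V_{i,\lambda}$ be the eigenspaces of the monodromy around $D_i$, and define $x_i\ge0$ by $x_i^2=\sum_\lambda f(\lambda)^2\dim V_{i,\lambda}$. It suffices to prove that all $x_i$ vanish. Suppose not, and choose $i$ with $x_i/a_i$ maximal.

Let $\Omega$ be a tubular neighbourhood of $D_i$ compatible with the other components. The meridian of $D_i$ is central in $\pi_1(\Omega\setminus D)$, so the $V_{i,\lambda}$ are subrepresentations of this group. We obtain a class
\[
\sum_\lambda f(\lambda)\cdot f\circ\det{}_{V_{i,\lambda}}\in H^1(\Omega\setminus D,\R).
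\]
Its value on the meridian of $D_i$ is $x_i^2$. Near a component $B$ of $D_i\cap D_j$, its value on the meridian of $D_j$ is
\[
y_B=\sum_{\lambda,\lambda'}f(\lambda)f(\lambda')\dim(V_{i,\lambda}\cap V_{j,\lambda'})\le x_ix_j\le x_i^2\,a_j/a_i ,
\]
by the Cauchy--Schwarz inequality. The Gysin sequence gives $x_i^2[D_i]|_{D_i}+\sum_By_B[B]=0$ in $H^2(D_i,\R)$. Hence $\sum_ja_j[D_j]|_{D_i}$ is a nonnegative combination of the $[B]$. By \eqref{eq-psi}, it is also the restriction of $[\omega]-[\omega_Y]$. This is impossible, because a general point of $D_i$ lies on a curve in $D_i$ contracted by $\pi$.
\end{proof}

\begin{prop}\label{prop-extend}
Let $0=\cE_0\subset\dots\subset\cE_k=\cE$ be a filtration by saturated pseudo-effective subsheaves of degree zero, and let $Y$ be an adapted resolution. Suppose that the graded pieces extend from $X^\circ$ to Hermitian flat bundles on $Y$. Then the filtered bundle $\cE|_{X^\circ}$ extends to an iterated extension of these bundles on $Y$.
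\end{prop}

\begin{proof}
By induction, $\cE_{k-1}$ extends to such a bundle $S$ on $Y$. We fix a smooth metric on $S$. Let $Q$ be the Hermitian flat extension of $\cE/\cE_{k-1}$. We shall construct local splittings of $\cE\to Q$ whose differences are holomorphic across $D$.

\smallskip\noindent\emph{Step 1. Comparison of metrics.}
By Proposition~\ref{prop-direct}(1) and Lemma~\ref{lem-line}, we have $t(\cE)=0$. Let $h$ be a singular metric on $\cE$ with curvature $\ge-\e\omega$, and let $q$ be its dual. Using the flat metrics on $\det\cE^*$ and $Q^*$, define
\[
w=\log\det q,\qquad w'=\log\det(q|_{Q^*}),\qquad\chi=w+w'+\e\psi .
\]
The functions $w$, $w'$ and $\log\mathrm{tr}(q|_{Q^*})$ are $r\e\omega$-psh, where $r=\rk\cE$, so they are bounded above. The function $w'+\chi$ is $O(\e)\omega_Y$-psh on $Y$. Fix $\e$ so small that all its Lelong numbers are less than $1$.

The bound on the trace gives
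\begin{equation}\label{eq-Q}
C^{-1}e^{w'}|\xi|^2\le q(\xi)\le C|\xi|^2\qquad\text{for }\xi\in Q^*.
\end{equation}
Over $X^\circ$, the bundle $\det Q^*\otimes S^*$ is a subbundle of $\Lambda^{\rk Q+1}\cE^*$, with induced metric $e^{w'}(h|_S)^*$. Apply Lemma~\ref{lem-growth} to it with $c=\e$, and dualize. We obtain
\begin{equation}\label{eq-S}
|s|^2\le Ce^{-w'-\e\psi}|s|_h^2\qquad\text{for }s\in S .
\end{equation}

\smallskip\noindent\emph{Step 2. Local splittings.}
Let $B$ be a small coordinate ball centred at $y\in Y$. Let $\mathcal H$ be the space of holomorphic sections $s$ of $\cE$ on $B\setminus D$ with $\|s\|^2=\int|s|_h^2e^{-\chi}<\infty$. By \eqref{eq-Q}, the image of such a section in $Q$ has $L^2$ norm at most $C\|s\|$, so it extends to $B$. We claim that these images span $Q_y$.

Trivialize $\det\cE$ by a flat unit frame. Then $he^{-w}=h\otimes\det h$. By the Demailly--Skoda theorem \cite{DS80}, $he^{-\chi}$ is, up to a bounded smooth factor, an increasing limit of smooth Nakano semipositive metrics on relatively compact subsets of the pseudoconvex domain $B\setminus D$. So the Ohsawa--Takegoshi theorem for Nakano semipositive bundles applies (see \cite{GZ15}). For almost every $x\in B\setminus D$ and every $v\in\cE_x$, it gives $s\in\mathcal H$ with
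\[
s(x)=v,\qquad\|s\|^2\le C|v|_h^2e^{-\chi(x)},
\]
where $C$ is independent of $x$ and $v$.

If the claim fails, there is a flat unit section $\xi$ of $Q^*|_B$ such that $\langle s,\xi\rangle$ vanishes at $y$ for all $s\in\mathcal H$. Then $|\langle s,\xi\rangle(x)|\le C|x-y|\,\|s\|$ near $y$. Choose $v$ with $|v|_h=1$ and $|\langle v,\xi\rangle|^2=q(\xi(x))$. By \eqref{eq-Q}, we get $e^{w'(x)+\chi(x)}\le C|x-y|^2$ almost everywhere near $y$. This contradicts the bound on the Lelong numbers, and the claim follows.

\smallskip\noindent\emph{Step 3. Gluing.}
Choose elements of $\mathcal H$ whose images form a frame of $Q$ near $y$. They split $\cE\to Q$ on the complement of $D$ in a neighbourhood of $y$. By \eqref{eq-S}, the difference of two such splittings is a locally $L^2$ section of $\mathrm{Hom}(Q,S)$. It therefore extends across $D$. The resulting cocycle on $Y$ defines the required extension of $Q$ by $S$.
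\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm-main}}
\mbox{}

\smallskip\noindent\emph{Step 1. We have $\tau(\cE)=0$.}
Let $\cF_m$ be as in Proposition~\ref{prop-direct}, and put $b=\lfloor m\nu(\cE)\rfloor<m$. On almost every fibre, $\cF_m$ has multiplicity at most $b$ at every point. By Euler's identity, this is equivalent to saying that the map given by derivatives of order $b$,
\begin{equation}\label{eq-deriv}
\cF_m\otimes\Sym^b\cE^*\longrightarrow\Sym^{m-b}\cE,
\end{equation}
is base point free.

In case (a), Proposition~\ref{prop-direct}(1) with $m=0$ gives $\tau(\det\cE)=0$. Hence $\tau(\det\cE^*)=0$. From $\cE^*\cong\Lambda^{r-1}\cE\otimes\det\cE^*$ we get $\tau(\cE^*)\le(r-1)\tau(\cE)$. By Lemma~\ref{lem-tau}(2),
\[
(m-b)\,\tau(\cE)\le C+b(r-1)\,\tau(\cE).
\]
Letting $m\to\infty$ gives $(1-r\nu(\cE))\,\tau(\cE)\le0$. So $\tau(\cE)=0$.

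In case (b), $\cF_m$ corresponds to a subrepresentation $W_m\subset\Sym^mV$ with $\tau(W_m)\le C$. Base point freeness of \eqref{eq-deriv} is preserved by the Tannakian equivalence. So $W_m$ has multiplicity at most $b$ at every point of $\PP(V)$.

Suppose that $N\ne1$. Being connected, $N$ contains a copy of $\mathbb G_m$ or $\mathbb G_a$, which is bounded by Theorem~\ref{thm-finite}. We claim that there are a basis $z_1,\dots,z_r$ of $V$ and integer weights $w_i$ such that
\begin{itemize}
\item $w_1=-w<0$ and $w_i\le w$ for all $i$;
\item every monomial occurring in an element of $W_m$ has weight $\ge-C'$, with $C'$ independent of $m$.
\end{itemize}
For $\mathbb G_m$, take its weights, with the sign chosen so that a weight of largest absolute value is negative. For $\mathbb G_a=\exp(\C\alpha)$, complete $\alpha$ to an $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(V)$, with $\alpha$ as raising operator, and take the weights of the triple. They are symmetric about $0$. There is a fixed $j$ with $\alpha^jW_m=0$ for all $m$, and the kernel of $\alpha^j$ in any $\mathfrak{sl}_2$-module has weights $\ge-2j$. This proves the claim.

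If such a monomial has degree $d$ in $z_1$, then $-C'\le w(m-2d)$. Thus $W_m$ has multiplicity at least $m/2-C'/(2w)$ at the point $z_2=\dots=z_r=0$. For large $m$ this exceeds $b$, a contradiction. Hence $N=1$ and $\tau(\cE)=0$.

\smallskip\noindent\emph{Step 2. Proof of {\rm(i)}.}
By \eqref{eq-equiv} and Lemma~\ref{lem-line}, $\cE$ is pseudo-effective and semistable, with $c_1(\cE)=0$. By Proposition~\ref{prop-compare}, the same holds for the terms and the graded pieces of a Jordan--H\"older filtration. By Theorem~\ref{thm-CDM}, the sum of the graded pieces comes from a unitary representation of $\pi_1(X_{\reg})$.

The image of this representation is finitely generated. By Selberg's lemma, it has a torsion-free normal subgroup of finite index. Let $\gamma\colon X'\to X$ be the corresponding quasi-\'etale cover, with Galois group $\Gamma$. Let $Y'\to X'$ be an equivariant resolution adapted to the pulled-back filtration. By Lemma~\ref{lem-monodromy}, the local monodromies on $Y'$ have finite order, so they are trivial. Proposition~\ref{prop-extend} now gives an extension $E'$ of $\gamma^*\cE$ to $Y'$ which is filtered with Hermitian flat graded pieces. Such a bundle is numerically flat.

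\smallskip\noindent\emph{Step 3. Proof of {\rm(ii)}.}
By the remark after Lemma~\ref{lem-growth}, applied to the bundles $\mathrm{Hom}(\sigma^*E',E')$ for $\sigma\in\Gamma$, the action of $\Gamma$ extends to $E'$. It preserves the filtration and the flat metrics on the graded pieces. We carry out the construction of \cite{Sim92,Den21} equivariantly.

Let $\partial+\bar\partial$ be the unitary flat connection on $\gr E'$. An invariant smooth splitting writes the holomorphic structure of $E'$ as $\bar\partial+\eta$. Here $\eta=\sum_{l\ge1}\eta_l$, where $\eta_l$ lowers the grading by $l$, and $\bar\partial\eta+\eta\wedge\eta=0$. Suppose that $\partial\eta_j=0$ for $j<l$. Then $\partial\eta_l$ is $\bar\partial$-closed. By the $\partial\bar\partial$-lemma for unitary flat bundles, $\partial\eta_l=\partial\bar\partial f$, where $f$ lowers the grading by $l$. Averaging makes $f$ invariant. The gauge transformation $1-f$ fixes $\eta_j$ for $j<l$ and replaces $\eta_l$ by $\eta_l-\bar\partial f$.

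After finitely many steps, $\partial\eta=0$. Then $\partial+\bar\partial+\eta$ is an invariant flat holomorphic connection on $E'$ with unitary graded pieces. It descends to $\cE$ over a big open subset of $X$. That subset has the same fundamental group as $X_{\reg}$, so the flat bundle extends to $X_{\reg}$. By reflexivity, the extension is $\cE|_{X_{\reg}}$.

\smallskip\noindent\emph{Step 4. Proof of {\rm(iii)}.}
A potentially klt space has a finite quasi-\'etale Galois cover $X'$ such that every linear representation of $\pi_1(X'_{\reg})$ factors through $\pi_1(X')$ \cite[Theorem 2.9]{CDM26}. By (ii), the pullback of $\cE$ to it is an iterated extension of Hermitian flat bundles on $X'$. \qed

\subsection{Proof of Theorem \ref{thm-mult}}
Let $C$ and $\cF_m$ be as in Proposition~\ref{prop-direct}. Let $A$ be given by Theorem~\ref{thm-finite} for this $C$, and let $\cA$ be the corresponding sheaf. A pseudo-effective subsheaf of $\Sym^m\cE\otimes\cA$ has degree $\ge0$, so it is a subobject. Hence the largest one, $\cN_m$, corresponds to $(\Sym^mV\otimes A)^N$.

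The image $\cG_m$ of $\cN_m\otimes\cA^*\to\Sym^m\cE$ contains $\cF_m$. So $\cN_m\ne0$, and it is flat on $X_{\reg}$ by Theorem~\ref{thm-main}. On almost every fibre,
\[
\mult_y\cN_m=\mult_y\cG_m\le\mult_y\cF_m\le m\,\nu(\cE,y).
\]
On the other hand, $\tau(\cG_m)\le\tau(\cA^*)$. By Lemma~\ref{lem-tau}(3), for each $\e=1/j$ and all large $m$ we have $\nu(\varphi_\e,y)\le\frac1m\mult_y\cG_m$ on almost every fibre. Let $m\to\infty$, and then $\e\to0$. \qed

\subsection{Proof of Theorem \ref{thm-weak}}
Suppose first that the Hermitian flat subsheaves exist. Twisting them by $\cL^*$ gives nonzero subsheaves of $\Sym^m\gamma^*\cE$ with bounded $\tau$, for infinitely many $m$. By Lemma~\ref{lem-tau}(3), $\gamma^*\cE$ is weakly pseudo-effective. Taking the maximum of a weight over the sheets of $\gamma$ shows that $\cE$ is too. We prove the converse in two steps.

\smallskip\noindent\emph{Step 1. Reduction to the semistable case.}
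Let $\cE_0\subset\cE$ be the largest subsheaf of degree zero, possibly zero. Suppose that $\cQ=\cE/\cE_0$ is nonzero, so that $\mu_{\max}(\cQ)<0$. The natural filtration of $\Sym^m\cE$ gives a nonzero map $\cF_m\to\Sym^{m-j}\cE_0\otimes\Sym^j\cQ$ for some $j$. The slope of its image is at least $-C$ and at most $j\mu_{\max}(\cQ)$. So $j$ is bounded independently of $m$. The images of $\cF_m\otimes(\Sym^j\cQ)^*$ in $\Sym^{m-j}\cE_0$ are therefore nonzero and have bounded $\tau$. Thus $\cE_0$ is nonzero and weakly pseudo-effective, and we may replace $\cE$ by $\cE_0$.

\smallskip\noindent\emph{Step 2. Reduction of the twist to rank one.}
By Theorem~\ref{thm-mult}, for every $m$ there is a nonzero $N$-equivariant homogeneous polynomial map $f_m\colon V^*\to A$ of degree $m$. Choose a maximal subset $f_{m_1},\dots,f_{m_s}$ that is linearly independent over the field $\C(V^*)$, and write $f_m=\sum_ic_{m,i}f_{m_i}$. By uniqueness, $c_{m,i}$ is $N$-invariant and homogeneous of degree $m-m_i$. By Cramer's rule, its denominator divides a fixed polynomial.

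Write a nonzero $c_{m,i}$ as a reduced fraction $a_m/b_m$. Then $N$ scales $a_m$ and $b_m$ by the same character. Passing to an infinite set of $m$, we may assume that $b_m=b$ is fixed, with character $\chi$. Note that $\deg a_m\to\infty$.

The connected group $G^0$ permutes the finitely many eigenspaces of $N$ in $\Sym^{\deg b}V$, so it preserves the one that contains $b$. Let $e$ be the dimension of this eigenspace, and let $\theta$ be its determinant. Then $\theta$ is a character of $G^0$ with $\theta|_N=\chi^e$. The polynomial $a_m^e$ shows that
\[
\big(\Sym^{e\deg a_m}V\otimes\theta^{-1}\big)^N\ne0 .
\]
Let $W'$ be an irreducible $G^0$-submodule of this space. It defines a stable sheaf of degree zero on the cover $\gamma_0$. This sheaf has $\tau=0$, because $W'$ is a $G^0$-quotient of $\Ind W'$, on which $N$ acts trivially. By Theorem~\ref{thm-CDM}, it is Hermitian flat on the smooth locus. We take $\gamma=\gamma_0$, and for $\cL$ the sheaf attached to $\theta^{-1}$.

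The last assertion of the theorem is Example~\ref{ex-nagata}. \qed

\section{Sharpness of the results}\label{sec-ex}

We polarize $\PP^1\times\PP^1$ by $\cO(1,1)$, so that $L=\cO(1,-1)$ has degree zero.

\begin{ex}[The thresholds]
Let $r\ge2$. On $\PP^1$, take $E=\cO(r-1)\oplus\cO(-1)^{\oplus(r-1)}$. The subbundle $\cO(r-1)\otimes\Sym^{r-1}E\subset\Sym^rE$ is globally generated, and it has multiplicity at most one everywhere. Lemma~\ref{lem-tau}(3) gives $\nu(E)\le1/r$.

On $\PP^1\times\PP^1$, take the semistable bundle $E=L\oplus L^{-1}\oplus\cO^{\oplus(r-2)}$. A nondegenerate quadratic form gives a subbundle $\cO\subset\Sym^2E$ with multiplicity at most one everywhere. So $\nu(E)\le1/2$.

Both bundles have trivial determinant. They are nontrivial bundles on simply connected manifolds, so they are not flat. By Theorem~\ref{thm-main}, the values of $\nu$ are exactly $1/r$ and $1/2$.
\end{ex}

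\begin{ex}[The resolution]
Let $X$ be the projective cone over a smooth plane cubic. Let $\cE$ be the reflexive extension of the pullback to $X_{\reg}$ of a non-torsion line bundle of degree zero on the cubic. It is Hermitian flat on $X_{\reg}$. Every finite quasi-\'etale cover of $X$ is a cone over an \'etale cover of the cubic. The line bundle remains nontrivial on that curve, so the pullback of $\cE$ is not locally free at the vertex. Thus Theorem~\ref{thm-main}(iii) fails for log canonical surfaces.
\end{ex}

\begin{ex}[The twist]\label{ex-nagata}
We use Nagata's counterexample to Hilbert's fourteenth problem \cite{Nag59}. Let $p_1,\dots,p_{16}\in\C^3$ be very general. Nagata proved that every nonzero ternary form $f$ of degree $d\ge1$ satisfies
\begin{equation}\label{eq-nagata}
\sum_i\mult_{[p_i]}f<4d .
\end{equation}
Let $V$ have the basis $x_0,x_1,\dots,x_{16},y_1,\dots,y_{16}$. The group $U=\{t\in\C^{16}:\sum t_ip_i=0\}$ acts on $V$ by $y_i\mapsto y_i+t_ix_i$, fixing all the $x_i$. Let $\mathbb G_m$ act with weight $160$ on $x_0$, weight $1$ on $x_1,\dots,x_{16}$, and weight $-11$ on the $y_i$. We obtain a group $G=U\rtimes\mathbb G_m\subset\mathrm{SL}(V)$.

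After inverting $x_1,\dots,x_{16}$, the $U$-invariants are generated by the $x_i$, these inverses, and the three coordinates of $w=\sum(y_i/x_i)p_i$. Hence the $U$-invariant polynomials are spanned by the expressions
\[
x_0^{a_0}\cdots x_{16}^{a_{16}}f(w),\qquad a_0\ge0,\quad a_i\ge d-\mult_{[p_i]}f\quad(1\le i\le16),
\]
where $f$ is a form of degree $d\ge0$. Such an expression has weight $160a_0+\sum_{i\ge1}a_i-12d$. By \eqref{eq-nagata}, this is positive unless the expression is constant. So $(\Sym^mV)^G=0$ for all $m\ge1$.

On the other hand, $\binom{4k+3}2-16\binom{k+1}2=2k+3>0$. So there is a form of degree $4k+1$ with multiplicity at least $k$ at every $[p_i]$. Taking $a_0=0$ and $a_i=3k+1$ gives a nonzero $U$-invariant of degree $48k+16$ and weight $4$.

Let $X=\PP^1\times\PP^1$. Since $h^1(X,L^{12})=143\ge\dim U$, there is $\eta\in H^1(X,L^{12})\otimes U$ with $\lambda(\eta)\ne0$ for every nonzero linear form $\lambda$ on $U$. Its sixteen coordinates define extensions $0\to L\to E_i\to L^{-11}\to0$. The bundle
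\[
E=L^{160}\oplus E_1\oplus\dots\oplus E_{16}
\]
is semistable and has trivial determinant. It is associated with $V$ and a principal $G$-bundle $Z\to X$. We have $L^4\subset\Sym^{48k+16}E$ for all $k$. So $E$ is weakly pseudo-effective by Lemma~\ref{lem-tau}(3).

We claim that all regular functions on $Z$ are constant. The $U$-invariant ones form the space $\bigoplus_{j\in\mathbb Z}H^0(X,L^j)=\C$. If $\C[Z]\ne\C$, then the unipotent group $U$ fixes a nonzero vector of $\C[Z]/\C$. This gives a function $F$ with $F(zu)=F(z)+\lambda(u)$ for some linear form $\lambda\ne0$. It trivializes the $\mathbb G_a$-torsor over $Z/U$ with class $\lambda(\eta)\in H^1(X,L^{12})\subset H^1(Z/U,\cO)$. This contradicts the choice of $\eta$.

Sections of $\Sym^mE$ are equivariant maps $Z\to\Sym^mV$. So $H^0(X,\Sym^mE)=(\Sym^mV)^G=0$ for $m\ge1$. The surface $X$ is simply connected, so its quasi-\'etale covers and its Hermitian flat bundles are trivial. Therefore no $\Sym^mE$ with $m\ge1$ has a nonzero Hermitian flat subsheaf, and the twist in Theorem~\ref{thm-weak} is necessary.
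\end{ex}

\end{document}
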